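\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\proj}{proj}
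\DeclareMathOperator{\thick}{thick}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Kb}{\mathrm{K}^{b}}

\title[Self-injective 2-Calabi--Yau tilted algebras]{The derived equivalence class of a self-injective 2-Calabi--Yau tilted algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cC$ be a Hom-finite 2-Calabi--Yau triangulated category with split idempotents over an algebraically closed field. We show that the self-injective endomorphism algebras of maximal rigid objects of $\cC$ are all derived equivalent. No Frobenius model or other enhancement is assumed. If $\cC$ is algebraic or has a cluster tilting object, we also prove the converse: these algebras fill an entire derived equivalence class. In particular, self-injective 2-Calabi--Yau tilted algebras are closed under derived equivalence, which answers a question of Ladkani.
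\end{abstract}
\maketitle

\section{Introduction}

In \cite{Kor} Kortegaard, building on work of August \cite{Aug2}, proved that two maximal rigid objects of a 2-Calabi--Yau category $\cC$ have derived equivalent endomorphism algebras whenever both algebras are self-injective. There $\cC$ is the stable category of a Frobenius category with a projective generator, and the equivalence is constructed from that model. Later work of Yang \cite{Yang} shows that the projective generator can be dispensed with, but it still uses a Frobenius model.

\medbreak
We improve this theorem in two ways. First, we prove it for an arbitrary triangulated category. Second, we prove a converse, which determines the whole derived equivalence class inside $\cC$. The converse is new already in the setting of \cite{Kor}.

\medbreak
\textbf{Two-term tilting complexes.} We work over an algebraically closed field $k$. For a finite dimensional algebra $A$, a complex $T\in\Kb(\proj A)$ is \emph{tilting} if it generates $\Kb(\proj A)$ as a thick subcategory and $\Hom(T,T[i])=0$ for $i\neq0$. A complex is \emph{two-term} if it is concentrated in homological degrees $0$ and $1$. A triangulated category is \emph{algebraic} if it is triangle equivalent to the stable category of a $k$-linear Frobenius category. Our main result is the following.

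\begin{introtheorem}[Theorems \ref{thm:forward} and \ref{thm:converse}]\label{thm:A}
Let $\cC$ be a Hom-finite 2-Calabi--Yau triangulated category with split idempotents. Let $l\in\cC$ be maximal rigid, and assume that $A=\cC(l,l)$ is self-injective.
\begin{enumerate}
\item If $m\in\cC$ is maximal rigid and $\cC(m,m)$ is self-injective, then $\cC(m,m)$ is isomorphic to the endomorphism algebra of a two-term tilting complex over $A$. In particular it is derived equivalent to $A$.
\item Assume that $\cC$ is algebraic or that $l$ is cluster tilting. Then every algebra derived equivalent to $A$ is isomorphic to $\cC(m,m)$ for an object $m$ as in (1).
\end{enumerate}
\end{introtheorem}

The tilting complex in (1) is the presentation $l_1\to l_0$ of $m$ by objects of $\add l$. The difficulty is to compute its endomorphism algebra. Since cones are not functorial, the axioms of a triangulated category identify it directly with $\cC(m,m)$ only modulo a square-zero ideal. A Frobenius model removes this ambiguity. We remove it instead by an induction inside $\md A$, which gives the following result. It does not need the Calabi--Yau property.

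\begin{introtheorem}[Theorem \ref{thm:equivalence}]\label{thm:B}
Let $\cC$ be a Hom-finite triangulated category with split idempotents. Let $l\in\cC$ satisfy $\cC(l,\Sigma l)=0=\cC(\Sigma l,l)$, and assume that $A=\cC(l,l)$ is self-injective. Then there is a $k$-linear equivalence from the homotopy category of two-term complexes over $\proj A$ to $\add l*\add\Sigma l$, which sends each complex to its cone.
\end{introtheorem}

An algebra is \emph{2-Calabi--Yau tilted} if it is the endomorphism algebra of a cluster tilting object in a category as in Theorem \ref{thm:A}. Ladkani \cite[sec.~2]{Lad} asked whether an algebra derived equivalent to a symmetric 2-Calabi--Yau tilted algebra is again 2-Calabi--Yau tilted. The answer is yes, and self-injectivity suffices.

\begin{introcorollary}[Corollary \ref{cor:closed}]
The class of self-injective 2-Calabi--Yau tilted algebras is closed under derived equivalence. If two algebras in this class are derived equivalent, then each is the endomorphism algebra of a two-term tilting complex over the other.
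\end{introcorollary}

The last section contains examples. We do not know whether Theorem \ref{thm:A}(2) holds when $\cC$ is not algebraic and has no cluster tilting object. There are $k$-linear triangulated categories without an enhancement \cite{RV}, but we know of none satisfying the hypotheses of Theorem \ref{thm:A}. We also leave open Mizuno's version of Ladkani's question for Jacobian algebras \cite[Question 3.10]{Miz2}.

\medbreak
The closest earlier work is as follows. For algebraic categories, Theorem \ref{thm:B} holds without self-injectivity by Yang \cite[thm.~1.1]{Yang} and Chen \cite{Chen}; see also \cite{FGPPP}. In that case Theorem \ref{thm:A}(1) follows from their results. For cluster tilting $l$, Mizuno \cite{Miz1} gave a bijection between self-injective cluster tilting objects and two-term tilting complexes. Derived equivalences coming from mutations were constructed by Mizuno \cite{Miz2} and Dugas \cite{Dug}. August \cite{Aug1} proved Theorem \ref{thm:A}(2) for contraction algebras, using that there are only finitely many maximal rigid objects; we need no such finiteness. Our induction in Section \ref{sec:two} is modelled on Iyama's chains of subcategories \cite{Iya}, and our lifting argument in Section \ref{sec:lift} is a differential graded version of Rickard's \cite{Ric3}.

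\section{Preliminaries}

Categories and functors are $k$-linear, and $D=\Hom_k(-,k)$. Modules over finite dimensional algebras are finite dimensional right modules. We write $|x|$ for the number of isomorphism classes of indecomposable summands of $x$. It depends only on the endomorphism algebra of $x$.

\begin{setup}\label{set:main}
Let $\cC$ be a Hom-finite triangulated category with split idempotents and suspension $\Sigma$. Let $l\in\cC$ be an object such that $\cC(l,\Sigma l)=0=\cC(\Sigma l,l)$ and $A=\cC(l,l)$ is self-injective.
\end{setup}

We identify $\add l$ with $\proj A$ by means of $\cC(l,-)$. For $p\in\add l$ and $y\in\cC$ we have $\cC(p,y)\cong\Hom_A(p,\cC(l,y))$. The Nakayama functor $\nu=-\otimes_ADA$ is an autoequivalence of $\md A$, and $D\Hom_A(p,M)\cong\Hom_A(M,\nu p)$ naturally in $p\in\proj A$ and $M\in\md A$. It induces a Serre functor on $\Kb(\proj A)$.

\begin{definition}
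For $x\in\cC$, let $\pr(x)=\add x*\add\Sigma x$ be the full subcategory of cones of morphisms in $\add x$. The object $x$ is
\begin{itemize}
\item \emph{rigid} if $\cC(x,\Sigma x)=0$;
\item \emph{maximal rigid} if it is rigid, and $y\in\add x$ whenever $x\oplus y$ is rigid;
\item \emph{cluster tilting} if it is rigid and $\pr(x)=\cC$.
\end{itemize}
The category $\cC$ is \emph{2-Calabi--Yau} if $\cC(y,\Sigma^2x)\cong D\cC(x,y)$ naturally in $x$ and $y$.
\end{definition}

If $\cC$ is 2-Calabi--Yau, then
\begin{equation}\label{eq:nu}
\cC(l,\Sigma^2p)\cong D\cC(p,l)\cong\nu p\qquad\text{naturally in }p\in\add l.
\end{equation}
We will use the following known results.

\begin{theorem}[{\cite[cor.~2.5, thm.~2.6]{ZZ}}]\label{thm:ZZ}
Let $x$ be a maximal rigid object of a Hom-finite 2-Calabi--Yau category with split idempotents. Then every rigid object lies in $\pr(x)$. If the category has a cluster tilting object, then $x$ is cluster tilting.
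\end{theorem}

\begin{theorem}\label{thm:tilt}
Let $A$ be a finite dimensional algebra.
\begin{enumerate}[label=(\alph*)]
\item An algebra is derived equivalent to $A$ if and only if it is isomorphic to $\End(T)$ for a tilting complex $T$. Every tilting complex satisfies $|T|=|A|$ \cite{Ric1}.
\item If $P\in\Kb(\proj A)$ is two-term and $\Hom(P,P[1])=0$, then $|P|\leq|A|$, with equality if and only if $\thick(P)=\Kb(\proj A)$ \cite[prop.~3.3]{AIR}.
\item If $A$ is self-injective and $T$ is tilting, then $\End(T)$ is self-injective \cite{AlN,XZ}. Since equivalences commute with Serre functors, it follows that $\add\nu T=\add T$.
\end{enumerate}
\end{theorem}

The next lemma, which is \cite[lem.~2.5]{Kor} in the Frobenius setting, shows that the objects in Theorem \ref{thm:A} satisfy Setup \ref{set:main}.

\begin{lemma}\label{lem:periodic}
Let $x$ be a maximal rigid object of a Hom-finite 2-Calabi--Yau category $\cC$ with split idempotents. If $\cC(x,x)$ is self-injective, then $\add\Sigma^2x=\add x$. Hence $\cC(x,\Sigma^qx)=0$ for all odd $q$.
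\end{lemma}
\begin{proof}
We may assume that $x$ is basic. By Theorem \ref{thm:ZZ}, $\Sigma^2x$ is the cone of a morphism $d$ in $\add x$. The cokernel of $\cC(x,d)$ is $\cC(x,\Sigma^2x)\cong D\cC(x,x)$, which is free of rank one. So $d$ is the direct sum of an isomorphism, the morphism $0\to x$ and a morphism $x'\to0$. Thus $\Sigma^2x\cong x\oplus\Sigma x'$, and counting summands gives $x'=0$.
\end{proof}

Assume Setup \ref{set:main} for the rest of this section. A two-term complex $P=(d_P\colon P_1\to P_0)$ over $\proj A$ is a direct sum of a contractible complex and of indecomposable complexes of two kinds: complexes $p\to0$, and minimal projective presentations of indecomposable modules. Choose one representative of each isomorphism class of these two kinds. Let $\cK$ be the full subcategory of $\Kb(\proj A)$ formed by the finite direct sums of the representatives. For each representative $P$ choose a triangle
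\[
P_1\xrightarrow{\ d_P\ }P_0\xrightarrow{\ \pi_P\ }cP\xrightarrow{\ \delta_P\ }\Sigma P_1
\]
in $\cC$, and attach to a direct sum the direct sum of these triangles. Let $\cX$ be the category with the same objects as $\cK$ and with $\cX(P,Q)=\cC(cP,cQ)$. It is equivalent to $\pr(l)$.

By the vanishing in Setup \ref{set:main}, $\pi_P$ and $\delta_P$ induce identifications
\[
H_0P=\Coker d_P=\cC(l,cP),\qquad H_1P=\Ker d_P=\cC(\Sigma l,cP).
\]
So $H_0$ and $H_1$ are functors to $\md A$ on both $\cK$ and $\cX$. Define the ideals
\[
J=\Ker H_0,\quad I=\Ker H_1\quad\text{in }\cK,\qquad\quad
\tilde J=\Ker H_0,\quad\tilde I=\Ker H_1\quad\text{in }\cX .
\]
The pair $(\Kb(\proj A),A)$ also satisfies Setup \ref{set:main}, and for this pair the standard triangles give $\cX=\cK$. Hence everything we prove about $\cX$ also holds for $\cK$.

\begin{lemma}\label{lem:basic}
Let $P,P',Q$ be objects of $\cK$.
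\begin{enumerate}[label=(\alph*)]
\item The functor $(H_0,H_1)$ has the same image on $\cK(P,Q)$ as on $\cX(P,Q)$. In particular, $H_0$ is full on both categories.
\item A morphism in $\cX(P,Q)$ lies in $\tilde I$ if and only if it factors through $\pi_Q$.
\item There are linear bijections $\theta\colon J(P,Q)\to\tilde J(P,Q)$ with $H_1\theta(j)=H_1j$, such that
\[
\theta(uj)=f\,\theta(j)\qquad\text{and}\qquad\theta(ju)=\theta(j)\,f
\]
whenever $u$ in $\cK$ and $f$ in $\cX$ have the same source and target, satisfy $H_1u=H_1f$, and the composite is defined.
\item Let $\iota\in\cX(P',P)$. Suppose that $H_0\iota$ is injective and that every homomorphism $\nu^{-1}H_0Q\to H_0P$ factors through it. Then $\iota^*\colon\tilde I(P,Q)\to\tilde I(P',Q)$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A chain map $u=(u_1,u_0)$ extends to a morphism of triangles $(u_1,u_0,f)$. We call $f$ a \emph{completion} of $u$. It satisfies $H_if=H_iu$ for $i=0,1$. Conversely, let $f\in\cX(P,Q)$. Since $\cC(P_0,\Sigma Q_1)=0$, we have $f\pi_P=\pi_Qu_0$ for some $u_0$. So $f$ is a completion of some chain map $(u_1,u_0)$.

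\medbreak
(b) If $f$ factors through $Q_0$, then $H_1f=0$ because $\cC(\Sigma l,Q_0)=0$. Conversely, let $f\in\tilde I$ be a completion of $u$. Then $u_1$ vanishes on $\Ker d_P$. As $Q_1$ is an injective module, $u_1=vd_P$ for some $v$. Hence $\delta_Qf=\Sigma(vd_P)\delta_P=0$, and $f$ factors through $\pi_Q$.

\medbreak
(c) A homomorphism $w\colon P_1\to H_1Q$ corresponds to a morphism $\hat w\colon\Sigma P_1\to cQ$. Put $j_w=\hat w\delta_P$. A morphism $f$ lies in $\tilde J$ if and only if $f\pi_P=0$. So $w\mapsto j_w$ induces a bijection
\[
\Coker\bigl(\Hom_A(P_0,H_1Q)\to\Hom_A(P_1,H_1Q)\bigr)\longrightarrow\tilde J(P,Q).
\]
The left hand side does not involve $\cC$, so it also describes $J(P,Q)$. This defines $\theta$.

Now $H_1j_w$ is the restriction of $w$ to $H_1P$, and $fj_w=j_{(H_1f)w}$. This gives the first two formulas. If $f$ is a completion of $u$, then $j_wf=j_{wu_1}$, which gives the last formula in that case. Any other $f$ with $H_1f=H_1u$ differs from a completion by an element of $\tilde I$. By (b) this element factors through $\pi_P$, so its composite with $j_w$ is zero.

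\medbreak
(d) By (b), $\tilde I(P,Q)$ is the cokernel of $\cC(cP,Q_1)\to\cC(cP,Q_0)$. Since $\cC(\Sigma P_1,Q_i)=0$, the functor $\cC(l,-)$ gives an isomorphism $\cC(cP,Q_i)\cong\Hom_A(H_0P,Q_i)$. Dualising, we obtain
\begin{align*}
D\tilde I(P,Q)&\cong\Ker\bigl(\Hom_A(\nu^{-1}Q_0,H_0P)\to\Hom_A(\nu^{-1}Q_1,H_0P)\bigr)\\
&\cong\Hom_A(\nu^{-1}H_0Q,H_0P),
\end{align*}
naturally in $P\in\cX$. By hypothesis, $\iota$ induces a bijection on the last term.
\end{proof}

The following lemma is standard; compare \cite[sec.~4]{AIR}.

\begin{lemma}\label{lem:rigid}
Let $P\in\cK$ and $x=cP$.
\begin{enumerate}[label=(\alph*)]
\item If $\cC(x,\Sigma x)=0$, then $\Hom(P,P[1])=0$.
\item If $\cC(x,\Sigma^{-1}x)=0$, then $\Hom(P,P[-1])=0$.
\item If $\cC$ is 2-Calabi--Yau and $\Hom(P,P[1])=0$, then $\cC(x,\Sigma x)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We omit the subscript $P$.

(a) Let $v\colon P_1\to P_0$. Then $\Sigma(\pi v)\delta=0$, so $\pi v=yd$ for some $y\colon P_0\to x$. Write $y=\pi a$. Then $\pi(v-ad)=0$, so $v=ad+db$ for some $b$. Thus $v$ is null-homotopic.

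(b) We have $\Hom(P,P[-1])=\Hom_A(H_0P,\cC(l,\Sigma^{-1}x))$. An element of this space is a morphism $w\colon P_0\to\Sigma^{-1}x$ with $wd=0$. It factors through $x$, so it vanishes.

(c) By \eqref{eq:nu} and the triangle defining $x$, we have $\cC(l,\Sigma x)\cong\Ker\nu d$. Therefore
\[
\Hom_A(\cC(l,x),\cC(l,\Sigma x))\cong\Hom(P,\nu P[-1])\cong D\Hom(P,P[1])=0 .
\]
So every $f\colon x\to\Sigma x$ satisfies $f\pi=0$, and hence $f=\Sigma(\pi v)\delta$ for some $v\colon P_1\to P_0$. Writing $v=ad+db$ gives $f=0$.
\end{proof}

\section{Two-term complexes}\label{sec:two}

Setup \ref{set:main} is assumed throughout this section. Our goal is an equivalence $\cK\to\cX$.

\begin{definition}
Let $\cS$ be a set of indecomposable objects of $\cK$, viewed as a full subcategory. A \emph{comparison functor on $\cS$} is a fully faithful functor $\Theta\colon\cS\to\cX$ which is the identity on objects and satisfies
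\[
H_1\Theta(u)=H_1u\quad\text{for all morphisms }u,\qquad\Theta(j)=\theta(j)\quad\text{for all }j\in J .
\]
\end{definition}

We extend a comparison functor to direct sums by applying it to the entries of a matrix. The extension has the same properties, because $\theta$ acts entrywise by Lemma \ref{lem:basic}(c).

For a set $\cG$ of isomorphism classes of indecomposable $A$-modules, let $\cS(\cG)$ be the set of indecomposable $P\in\cK$ with $H_0P\in\cG$ or $H_0P=0$. We construct comparison functors on these sets by adding one $\nu$-orbit at a time. All modules in an orbit have the same length. The next lemma, a variant of the construction in \cite{Iya}, selects the orbit to be added last.

\begin{lemma}\label{lem:orbit}
Let $\cG$ be a non-empty finite union of $\nu$-orbits. There are an orbit $\cO\subseteq\cG$ and a finite union of orbits $\cG'$ with the following properties.
\begin{enumerate}[label=(\alph*)]
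\item $\cG'$ is obtained from $\cG\setminus\cO$ by adding modules shorter than those in $\cO$.
\item Each $N\in\cO$ has a proper submodule $tN\in\add\cG'$ which contains the image of every non-isomorphism $M\to N$ with $M\in\cG'\cup\cO$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $N\in\cG$, let $tN$ be the sum of the images of all non-isomorphisms from modules in $\cG$ to $N$. Then $t(\nu N)=\nu(tN)$. Suppose that $tN=N$ for all $N\in\cG$. Then, for every $n$, each $N$ is the sum of the images of composites of $n$ non-isomorphisms between modules in $\cG$. These modules have bounded length, so such composites vanish for large $n$ by the Harada--Sai lemma \cite[cor.~VI.1.3]{ARS}. This is a contradiction.

Choose $N$ with $tN\neq N$, and let $\cO$ be its orbit. Let $\cG'$ be the union of $\cG\setminus\cO$ and the orbits of the indecomposable summands of $tN$. Then (a) holds. Every $M\in\cG'\cup\cO$ is a sum of images of homomorphisms $g$ from modules in $\cG$. If $h$ is a non-isomorphism from $M$ to a module in $\cO$, then so is each $hg$, since $M$ is indecomposable. This proves (b).
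\end{proof}

\begin{proposition}\label{prop:extend}
In the situation of Lemma \ref{lem:orbit}, every comparison functor $\Theta$ on $\cS(\cG')$ extends to a comparison functor on $\cS(\cG'\cup\cO)$.
\end{proposition}
\begin{proof}
Call an object $X\in\cK$ \emph{old} if $H_0X\in\add\cG'$, and \emph{new} if it is indecomposable and $H_0X\in\cO$. Thus $\Theta$ is given on morphisms between old objects. For each new $X$, choose an old object $X'$ and morphisms
\[
\iota_X\in\cK(X',X),\qquad\tilde\iota_X\in\cX(X',X)
\]
which agree under $H_0$ and $H_1$, and such that $H_0\iota_X$ is injective with image $tH_0X$. This is possible by Lemma \ref{lem:basic}(a). For old $X$, put $X'=X$ and let $\iota_X$ and $\tilde\iota_X$ be identities.

\medbreak
\emph{Step 1: morphisms from a new object $X$ to an old object $Y$.}
We have $\nu^{-1}H_0Y\in\add\cG'$, and $\cG'$ is disjoint from $\cO$. By Lemma \ref{lem:orbit}(b), every homomorphism $\nu^{-1}H_0Y\to H_0X$ has image in $tH_0X$. So Lemma \ref{lem:basic}(d) gives bijections
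\begin{equation}\label{eq:Ibij}
\iota_X^*\colon I(X,Y)\to I(X',Y),\qquad\tilde\iota_X^{\,*}\colon\tilde I(X,Y)\to\tilde I(X',Y).
\end{equation}
We claim that for each $g\in\cK(X,Y)$ there is a unique $\Theta(g)\in\cX(X,Y)$ with
\begin{equation}\label{eq:out}
H_1\Theta(g)=H_1g\qquad\text{and}\qquad\Theta(g)\,\tilde\iota_X=\Theta(g\iota_X).
\end{equation}
Indeed, choose $f\in\cX(X,Y)$ with $H_1f=H_1g$. Then $\Theta(g\iota_X)-f\tilde\iota_X$ lies in $\tilde I$. By \eqref{eq:Ibij} it equals $y\tilde\iota_X$ for a unique $y\in\tilde I(X,Y)$, and $f+y$ is the only solution of \eqref{eq:out}.

By uniqueness, $\Theta(g)$ is linear in $g$, and
\begin{equation}\label{eq:left}
\Theta(vg)=\Theta(v)\Theta(g)\qquad\text{for every morphism $v$ between old objects.}
\end{equation}
If $g\in J$, then $\theta(g)$ solves \eqref{eq:out} by Lemma \ref{lem:basic}(c), so $\Theta(g)=\theta(g)$. Note that \eqref{eq:out} and \eqref{eq:left} also hold when $X$ is old.

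The functor $\Theta$ maps $I(X',Y)$ bijectively onto $\tilde I(X',Y)$. By \eqref{eq:Ibij} and \eqref{eq:out}, it therefore maps $I(X,Y)$ bijectively onto $\tilde I(X,Y)$. The induced map on the quotients by $I$ and $\tilde I$ is bijective by Lemma \ref{lem:basic}(a). Hence $\Theta\colon\cK(X,Y)\to\cX(X,Y)$ is bijective.

\medbreak
\emph{Step 2: morphisms from $X\in\cS(\cG'\cup\cO)$ to a new object $Y$.}
Put $L=k$ if $X=Y$, and $L=0$ otherwise. Since $k$ is algebraically closed, Lemma \ref{lem:orbit}(b) gives
\[
\Hom_A(H_0X,H_0Y)=\Hom_A(H_0X,tH_0Y)\oplus L\cdot\id .
\]
As $H_0$ is full, we obtain an exact sequence
\[
0\longrightarrow J(X,Y')\longrightarrow\cK(X,Y')\oplus J(X,Y)\oplus L\longrightarrow\cK(X,Y)\longrightarrow0
\]
with maps $j\mapsto(j,-\iota_Yj,0)$ and $(g',j,\lambda)\mapsto\iota_Yg'+j+\lambda\id$. There is a corresponding exact sequence for $\cX$, formed with $\tilde J$ and $\tilde\iota_Y$.

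The maps $\theta$ and $\Theta\oplus\theta\oplus\id_L$ are bijections between the first two terms of these sequences. They commute with the injections, because $\Theta(j)=\theta(j)$ and $\theta(\iota_Yj)=\tilde\iota_Y\theta(j)$ for $j\in J(X,Y')$. They therefore induce a linear bijection $\Theta\colon\cK(X,Y)\to\cX(X,Y)$, given by
\begin{equation}\label{eq:in}
\Theta(\iota_Yg'+j+\lambda\id)=\tilde\iota_Y\Theta(g')+\theta(j)+\lambda\id .
\end{equation}
It commutes with $H_1$, agrees with $\theta$ on $J$, and preserves identities.

\medbreak
\emph{Step 3: composition.}
Let $g\colon X\to Y$ and $v\colon Y\to Z$ be morphisms in $\cS(\cG'\cup\cO)$. We must show that $\Theta(vg)=\Theta(v)\Theta(g)$. This is clear if $g$ or $v$ is a multiple of an identity. It follows from Lemma \ref{lem:basic}(c) if $g$ or $v$ lies in $J$. By linearity we may therefore assume that $g=\iota_Yg'$ and $v=\iota_Zv'$. Then $v'\iota_Y\colon Y'\to Z'$ is a morphism between old objects. Using \eqref{eq:in}, \eqref{eq:left}, \eqref{eq:out} and \eqref{eq:in} in turn, we get
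\begin{align*}
\Theta(vg)&=\tilde\iota_Z\,\Theta(v'\iota_Yg')=\tilde\iota_Z\,\Theta(v'\iota_Y)\,\Theta(g')\\
&=\tilde\iota_Z\,\Theta(v')\,\tilde\iota_Y\,\Theta(g')=\Theta(v)\Theta(g).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{cor:finite}
There is a comparison functor on every finite set of indecomposable objects of $\cK$. In particular, $\cC(cP,cP)\cong\End(P)$ as algebras for every $P\in\cK$.
\end{corollary}
\begin{proof}
It suffices to treat $\cS(\cG)$, where $\cG$ is a finite union of $\nu$-orbits. Record the number of orbits of each length in $\cG$, and compare these records lexicographically, starting from the greatest length. This is a well-ordering, and we use induction.

If $\cG$ is empty, then all morphisms lie in $J$, respectively $\tilde J$, and $\theta$ is a comparison functor by Lemma \ref{lem:basic}(c). Otherwise the set $\cG'$ of Lemma \ref{lem:orbit} precedes $\cG$. By induction and Proposition \ref{prop:extend}, there is a comparison functor on $\cS(\cG'\cup\cO)$, which contains $\cS(\cG)$.
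\end{proof}

Corollary \ref{cor:finite} is all that Theorem \ref{thm:A} requires. A compactness argument gives the global statement.

\begin{theorem}\label{thm:equivalence}
There is a $k$-linear equivalence $\cK\to\pr(l)$ which sends $P$ to $cP$.
\end{theorem}
\begin{proof}
For a finite set $\cS$ of indecomposable objects, let $C_\cS$ be the set of comparison functors on $\cS$. These sets are non-empty, and they form an inverse system under restriction. An element of the inverse limit gives the required equivalence.

By \cite[III.7.4, thm.~1]{Bou}, the limit is non-empty if each $C_\cS$ carries a family of distinguished subsets satisfying three conditions:
\begin{enumerate}[label=(\roman*)]
\item arbitrary intersections of distinguished subsets are distinguished;
\item a collection of distinguished subsets whose finite intersections are non-empty has non-empty intersection;
\item fibres of the restriction maps, and images of distinguished subsets under these maps, are distinguished.
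\end{enumerate}
Let $G_\cS$ be the group of automorphisms of the category $\cS$ which fix the objects, commute with $H_1$ and fix $J$ pointwise. It is a closed subgroup of $\prod_{P,Q\in\cS}\mathrm{GL}(\cK(P,Q))$, and it acts simply transitively on $C_\cS$ by precomposition. Distinguish the empty set and the orbits of closed subgroups.

A non-empty intersection of orbits is an orbit of the intersection of the subgroups, so (i) holds. The descending chain condition on closed subgroups gives (ii). Finally, restriction is a homomorphism of algebraic groups over an algebraically closed field. Such a homomorphism has closed kernel and sends closed subgroups to closed subgroups, which gives (iii).
\end{proof}

\section{Derived equivalences}

The following setup is assumed in this section. By Lemma \ref{lem:periodic} it is a special case of Setup \ref{set:main}.

\begin{setup}\label{set:CY}
Let $\cC$ be a Hom-finite 2-Calabi--Yau triangulated category with split idempotents. Let $l\in\cC$ be maximal rigid, with $A=\cC(l,l)$ self-injective.
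\end{setup}

We first recover a count of summands from \cite{ZZ}.

\begin{lemma}\label{lem:count}
Every rigid object $x\in\cC$ satisfies $|x|\leq|l|$. If equality holds, then $x$ is maximal rigid.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:ZZ} we have $x\cong cP$ for some $P\in\cK$, and $\Hom(P,P[1])=0$ by Lemma \ref{lem:rigid}(a). Corollary \ref{cor:finite} and Theorem \ref{thm:tilt}(b) give $|x|=|P|\leq|A|=|l|$. For the second claim, apply the first to a rigid object $x\oplus y$.
\end{proof}

\begin{theorem}\label{thm:forward}
Up to isomorphism, the maximal rigid objects of $\cC$ with self-injective endomorphism algebra are exactly the objects $cP$, where $P$ is a two-term tilting complex over $A$. Moreover $\cC(cP,cP)\cong\End(P)$, so all these algebras are derived equivalent to $A$.
\end{theorem}
\begin{proof}
The isomorphism is Corollary \ref{cor:finite}. Let $m$ be maximal rigid with $\cC(m,m)$ self-injective, and write $m\cong cP$ by Theorem \ref{thm:ZZ}. Lemma \ref{lem:periodic} gives $\cC(m,\Sigma^{\pm1}m)=0$, so $\Hom(P,P[i])=0$ for $i\neq0$ by Lemma \ref{lem:rigid}. Lemma \ref{lem:count} applies with either $l$ or $m$ as the reference object, so $|P|=|m|=|l|=|A|$. Thus $P$ is tilting by Theorem \ref{thm:tilt}(b).

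Conversely, let $P$ be a two-term tilting complex. Then $cP$ is rigid by Lemma \ref{lem:rigid}(c). It is maximal rigid by Lemma \ref{lem:count}, and its endomorphism algebra is self-injective by Theorem \ref{thm:tilt}(c).
\end{proof}

Since $k$ is a field, $P$ is isomorphic to the restriction of a two-sided tilting complex \cite{Ric2}. So, as in \cite{Kor}, the derived equivalence can be chosen to be a derived tensor functor.

\section{Lifting tilting complexes}\label{sec:lift}

We now prove the converse. The idea is to turn a tilting complex of arbitrary length into a rigid object with the same endomorphism algebra. In this section complexes are graded cohomologically.

Let $\Lambda$ be a dg algebra such that $A=H^0\Lambda$ is finite dimensional. In the perfect derived category $\per\Lambda$, identify $\add\Lambda$ with $\proj A$. Suppose that
\begin{equation}\label{eq:even}
H^1\Lambda=0\qquad\text{and}\qquad\add\Lambda[2]=\add\Lambda .
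\end{equation}
Then $H^q\Lambda=0$ for odd $q$. The shift $[2]$ induces an autoequivalence $\sigma$ of $\proj A$, and $\sigma^j\cong-\otimes_AH^{2j}\Lambda$ for all $j\in\mathbb Z$.

\begin{proposition}\label{prop:lift}
Assume \eqref{eq:even}, and let $T$ be a tilting complex over $A$ with $\add\sigma T=\add T$. Then there is an object $x\in\per\Lambda$ such that $\End(x)\cong\End(T)$ as algebras and $\Hom(x,x[q])=0$ for all odd $q$.
\end{proposition}
\begin{proof}
Choose h-projective dg modules $M^p\in\add\Lambda$ corresponding to the terms $T^p$, and put $M=\bigoplus_pM^p[-p]$. Let $(E,\partial)$ be the dg endomorphism algebra of $M$. It has a finite decomposition $E=\bigoplus_wE_w$, where $E_w$ consists of the maps which raise $p$ by $w$. We call $w$ the \emph{weight}. There is an isomorphism of algebras
\[
H^*E\cong\bigoplus_{w,j}\Hom^w_A(T,T\otimes_AH^{2j}\Lambda),
\]
where $\Hom^w_A$ denotes graded maps of degree $w$, and the summand shown is $H^{w+2j}(E_w)$. The differential $d$ of $T$ is an element of $H^1(E_1)$, and the graded commutator $[d,-]$ is the differential of the Hom complexes on the right. Since $T$ is tilting and $\add\sigma^jT=\add T$, we conclude:
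\begin{equation}\label{eq:weightzero}
\begin{minipage}{0.84\textwidth}
the cohomology of $(H^*E,[d,-])$ is concentrated in weight $0$ and in even degrees, and its degree $0$ part is the algebra $\End(T)$.
\end{minipage}
\end{equation}

We construct an element $\xi=\sum_{w\geq1}\xi_w$ of degree one such that $\xi_1$ is a cocycle representing $d$ and $F=\partial\xi+\xi^2$ vanishes. Choose $\xi_1$. As $d^2=0$, there is $\xi_2$ with $\partial\xi_2=-\xi_1^2$. For $\xi=\xi_1+\xi_2$, the element $F$ has weight at least $3$.

Suppose that $F$ has weight at least $w\geq3$. The components of weights $w$ and $w+1$ of the identity $\partial F+[\xi,F]=0$ are
\[
\partial F_w=0\qquad\text{and}\qquad\partial F_{w+1}+[\xi_1,F_w]=0 .
\]
So the class of $F_w$ is a cycle for $[d,-]$. By \eqref{eq:weightzero} we can write $F_w=[\xi_1,z]+\partial y$, where $z\in E_{w-1}$ and $y\in E_w$ have degree one and $\partial z=0$. Replace $\xi$ by $\xi-z-y$. This leaves $\xi_1$ unchanged and replaces $F$ by
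\[
F-\partial y-[\xi,z+y]+(z+y)^2 .
\]
This element has weight at least $w+1$, because $2w-2\geq w+1$. The weights are bounded, so after finitely many steps $F=0$.

Let $x$ be the dg module obtained by adding $\xi$ to the differential of $M$. It has a finite filtration, split as graded modules, with factors $M^p[-p]$. Hence it is perfect and h-projective. Its dg endomorphism algebra is $(E,\partial+[\xi,-])$. The weight defines a finite multiplicative filtration on this algebra, and the first page of the associated spectral sequence is $(H^*E,[d,-])$. By \eqref{eq:weightzero} the second page is concentrated in weight $0$. It is therefore isomorphic to $\bigoplus_q\Hom(x,x[q])$ as a graded algebra, and the result follows from \eqref{eq:weightzero}.
\end{proof}

If $\cC$ is not algebraic, we will apply this proposition to an auxiliary dg algebra. Its functor $\sigma$ will be known to agree with $\nu$ only on isomorphism classes of modules. The next lemma shows that this is enough. It uses the familiar openness of orbits of rigid complexes; compare \cite{JSZ}.

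\begin{lemma}\label{lem:ghost}
Let $A$ be a finite dimensional algebra, and let $\alpha$ be an autoequivalence of $\md A$ such that $\alpha M\cong M$ for every module $M$. If $T\in\Kb(\proj A)$ satisfies $\Hom(T,T[1])=0$, then $\alpha T\cong T$.
\end{lemma}
\begin{proof}
Let $d$ and $d'$ be the differentials of $T$ and $\alpha T$. The two complexes have isomorphic terms, and their differentials have isomorphic cokernels in each degree. By uniqueness of projective covers, two epimorphisms from isomorphic projective modules onto isomorphic modules are isomorphic. We may therefore assume that $d$ and $d'$ are differentials on the same graded module, with $\Img d=\Img d'$. Then $dd'=d'd=0$. So the line $\{(1-s)d+sd'\mid s\in k\}$ lies in the variety $V$ of all differentials on this graded module.

The group $G=\prod_p\Aut_A(T^p)$ acts on $V$ by conjugation. Let $Z^i$ and $B^i$ be the cocycles and coboundaries of the complex $\Hom^\bullet_A(T,T)$. The stabiliser of $d$ is open in $Z^0$, so the orbit $Gd$ has dimension $\dim B^1$. The tangent space of $V$ at $d$ is contained in $Z^1$, and $Z^1=B^1$ by hypothesis. Thus $V$ is smooth along $Gd$, and $Gd$ is open in $V$. The same holds for $Gd'$. Both open orbits meet the line, which is irreducible, so they coincide.
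\end{proof}

Write $\Omega$ for the minimal syzygy and $A^e$ for the enveloping algebra. The auxiliary dg algebra comes from the existence part of the derived Auslander--Iyama correspondence.

\begin{theorem}[{\cite[thm.~A]{JM}}]\label{thm:JM}
Let $A$ be a basic self-injective algebra, and let $W$ be an invertible $A$-bimodule which is stably isomorphic to $\Omega^4_{A^e}A$. Then there is a dg algebra $\Lambda$ with $H^0\Lambda\cong A$ and $H^{-2}\Lambda\cong W$ as bimodules, such that $\per\Lambda$ is Hom-finite, $\Lambda$ is a cluster tilting object of $\per\Lambda$, and $\Lambda\cong\Lambda[2]$.
\end{theorem}

\begin{proposition}\label{prop:four}
Let $A$ be a self-injective algebra such that $\Omega^4M\cong\nu^{-1}M$ for every non-projective indecomposable module $M$. Then every algebra derived equivalent to $A$ is isomorphic to the endomorphism algebra of a two-term tilting complex over $A$.
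\end{proposition}
\begin{proof}
The statement is Morita invariant, can be checked block by block, and is clear for $A=k$. So assume that $A$ is basic and has no simple projective module. Put $W=\Omega^4_{A^e}A$. Tensoring a module $M$ with the minimal bimodule resolution of $A$ gives a projective resolution of $M$, which is minimal if $M$ is simple. Hence $M\otimes_AW\cong\Omega^4M$ up to projective summands, and $-\otimes_AW$ permutes the simple modules.

It follows that $W$ is invertible, as in \cite[thm.~1.4]{GSS}. Indeed, $W$ is projective on both sides, so $-\otimes_AW$ is exact, faithful and preserves length. Thus $W_A$ is projective of the same length as $A$ and maps onto every simple module, which gives $W_A\cong A$. The map $A\to\End(W_A)$ is injective by faithfulness, and so it is bijective.

Let $\Lambda$ be as in Theorem \ref{thm:JM}. It satisfies \eqref{eq:even} with $\sigma^{-1}\cong-\otimes_AW$. The autoequivalence $\alpha=\nu(-\otimes_AW)$ fixes every non-projective indecomposable module up to isomorphism. In particular it fixes the simple modules, and hence also the projective ones. Let $T$ be any tilting complex. Lemma \ref{lem:ghost} gives $\sigma^{-1}T\cong\nu^{-1}T$, so $\add\sigma T=\add T$ by Theorem \ref{thm:tilt}(c).

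Let $x\in\per\Lambda$ be given by Proposition \ref{prop:lift}. The pair $(\per\Lambda,\Lambda)$ satisfies Setup \ref{set:main}, and $\Lambda$ is cluster tilting. So $x\cong cP$ for a two-term complex $P$. Corollary \ref{cor:finite} gives $\End(P)\cong\End(x)\cong\End(T)$, and in particular $|P|=|T|=|A|$. By Lemma \ref{lem:rigid}(a),(b) and Theorem \ref{thm:tilt}(b), $P$ is tilting.
\end{proof}

\begin{theorem}\label{thm:converse}
In Setup \ref{set:CY}, assume that $\cC$ is algebraic or that $l$ is cluster tilting. For an algebra $B$ the following are equivalent.
\begin{enumerate}
\item $B$ is derived equivalent to $A$.
\item $B$ is self-injective, and $B\cong\cC(m,m)$ for a maximal rigid object $m\in\cC$.
\item $B\cong\End(P)$ for a two-term tilting complex $P$ over $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{thm:forward} shows that (2) and (3) are equivalent and imply (1). Assume (1), and write $B\cong\End(T)$ for a tilting complex $T$.

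Suppose first that $\cC$ is algebraic. By \cite[thm.~3.8]{Kel} there are a dg algebra $\Lambda$ and a triangle equivalence $\thick(l)\simeq\per\Lambda$ sending $l$ to $\Lambda$. Condition \eqref{eq:even} holds by Lemma \ref{lem:periodic}, and $\sigma\cong\nu$ by \eqref{eq:nu}. By Theorem \ref{thm:tilt}(c), $B$ is self-injective and Proposition \ref{prop:lift} applies to $T$. We obtain a rigid object $m\in\cC$ with $\cC(m,m)\cong B$. Then $|m|=|T|=|l|$, so $m$ is maximal rigid by Lemma \ref{lem:count}. This proves (2).

Suppose now that $l$ is cluster tilting. Every $y\in\cC$ is isomorphic to some $cP$, so
\[
\cC(l,\Sigma^{-1}y)\cong H_1P\cong\Omega^2\,\cC(l,y)
\]
up to projective summands. Applying this twice gives $\cC(l,\Sigma^{-2}y)\cong\Omega^4\,\cC(l,y)$ up to projective summands. On the other hand, $\Sigma^{-2}y$ is the cone of $\Sigma^{-2}d_P$, which is isomorphic to $\nu^{-1}d_P$ by Lemma \ref{lem:periodic} and \eqref{eq:nu}. Hence $\cC(l,\Sigma^{-2}y)\cong\nu^{-1}\cC(l,y)$. Every $A$-module has the form $\cC(l,y)$, so Proposition \ref{prop:four} applies and proves (3).
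\end{proof}

\begin{corollary}\label{cor:closed}
Let $A$ be a self-injective 2-Calabi--Yau tilted algebra, and let $B$ be derived equivalent to $A$. Then $B$ is self-injective and 2-Calabi--Yau tilted, and each of $A$ and $B$ is the endomorphism algebra of a two-term tilting complex over the other.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:converse}. The object $m$ in part (2) is cluster tilting by Theorem \ref{thm:ZZ}, so the roles of $A$ and $B$ can be exchanged.
\end{proof}

\section{Examples}

\subsection{The cluster category of type $D_{2n}$}

Let $n\geq4$. By Ringel's classification \cite{Rin}, exactly two basic self-injective algebras arise from cluster tilting objects in this category. One is the Nakayama algebra with $2n$ simple modules and Loewy length $2n-1$; both are described in \cite[sec.~4.1]{Kor}, where they are shown to be derived equivalent. Theorem \ref{thm:converse} adds that their derived equivalence class contains no third basic algebra. This agrees with Asashiba's classification \cite{Asa}.

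\subsection{Symmetric Postnikov diagrams}

Let $k=\mathbb C$, and let $\underline{\mathrm{CM}}(\hat B)$ be the stable Grassmannian cluster category of \cite{JKS}. By Pasquali \cite{Pas}, a reduced symmetric Postnikov diagram of the corresponding type gives a cluster tilting object with self-injective endomorphism algebra $A$. By \cite{Kor}, all such diagrams of one type give derived equivalent algebras. Theorem \ref{thm:converse} determines the full class: the algebras derived equivalent to $A$ are exactly the self-injective endomorphism algebras of cluster tilting objects of $\underline{\mathrm{CM}}(\hat B)$. This holds even when the category has infinitely many cluster tilting objects.

\subsection{Symmetric algebras of period four}

Proposition \ref{prop:four} involves no ambient category. It applies to every symmetric algebra $A$ with $\Omega^4_{A^e}A\cong A$, for instance to the periodic weighted surface algebras of \cite{ES}. Every algebra derived equivalent to such an $A$ is therefore obtained from it by a single two-term tilting complex.

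\end{document}
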